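\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\title{On the Capacity of Large X and Interference Channels with Delayed CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\DoF}{\mathbf{DoF}}
\newcommand{\CIC}{C_{\mathrm{IC}}}
\newcommand{\CX}{C_{\mathrm{X}}}
\newcommand{\CBC}{C_{\mathrm{BC}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
The sum capacity of the $K$-user single-antenna interference channel (IC) and
$X$-channel is studied at finite signal-to-noise ratio (SNR), under i.i.d.\
Rayleigh fading and delayed channel state information (CSI). The transmitters
have no output feedback and do not cooperate. It is shown that all users of the
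IC can simultaneously achieve a fraction $2^{-O(\sqrt{\log K})}$ of their
interference-free capacity, at \emph{every} SNR. Hence, at any fixed SNR, the sum
capacity of both networks is $K^{1-o(1)}$. This is the same exponent as with
perfect CSI, whereas without CSI the sum capacity is $O(\log K)$. When the SNR is
at least $K^{\epsilon}$, the sum capacity is determined to within a factor
depending only on $\epsilon$. In this range, global output feedback and full
transmitter cooperation together gain at most a constant factor.

Linear schemes with Gaussian inputs are also studied. Their sum rate on the IC at
a fixed SNR is shown to be $O(K^{2/3}\log K)$ for any block length. They
therefore fall short of capacity by a power of $K$.
\end{abstract}

\section{Introduction}
The throughput of a wireless network with many interfering links depends on what
the transmitters know about the channel. Consider $K$ transmitter-receiver pairs
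at a fixed SNR. With instantaneous channel state information (CSI), ergodic
interference alignment gives every user half of its interference-free rate
\cite{NGJV}, so the sum capacity is linear in $K$. With no CSI at the
transmitters, all receivers are statistically equivalent and the sum capacity is
logarithmic in $K$. Under fast fading, a transmitter can learn the channel only
after it has changed. This paper asks where such delayed CSI places the network
between the two extremes.

Delayed CSI has mostly been studied through the degrees of freedom ($\DoF$).
Maddah-Ali and Tse \cite{MAT} showed that the $K$-user multiple-input
single-output broadcast channel (MISO-BC) has $K/(1+\frac12+\ldots+\frac1K)$ sum
$\DoF$. Their transmitter reconstructs past interference, which distributed
transmitters cannot do. Tandon, Mohajer, Poor and Shamai \cite{TMPS} showed that
global output feedback (FB) removes this obstacle: with global FB and delayed CSI,
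the $\DoF$ of the $X$-channel and of the interference channel (IC) scale like
those of the MISO-BC. With only local FB and delayed CSI, the schemes of
\cite{AGK-FB} give at most two $\DoF$.

Gains from delayed CSI alone were first found for these networks in \cite{MJS}
and were improved in \cite{AGK}, where the $\DoF$ were conjectured to be bounded
in $K$. Kang and Choi \cite{KC} obtained $2K/(K+2)$ by pairing past channel
realizations. Castanheira, Silva and Gameiro \cite{CSG} disproved the conjecture
by achieving $\lfloor\sqrt K\rfloor/2$. This is the best published growth rate
that we know of.

These results let the SNR tend to infinity for fixed $K$. They do not say how a
large network behaves at a given SNR, because the noise enhancement of an
alignment scheme may grow rapidly with $K$. Finite-SNR results are available for
the MISO-BC \cite{VMA}. For the IC and the $X$-channel with delayed CSI alone, we
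know of no lower bound at fixed SNR that grows faster than $\log K$.

We show that the sum capacity of these networks is $K^{1-o(1)}$ at every fixed
SNR, however small. We also find it to within a constant factor once the SNR is
an arbitrarily small power of $K$. Thus the conclusion of \cite{TMPS}, that large
interference, $X$ and broadcast networks behave alike, holds for capacity and
does not need output feedback. Finally, we prove that linear schemes with
Gaussian inputs cannot achieve this scaling, regardless of their $\DoF$.

The scheme borrows the matching of channel realizations from \cite{NGJV,KC}, the
decoding of modulo combinations from compute-and-forward \cite{NG}, and a final
broadcast of a few combinations per transmitter from \cite{KC,CSG}. The new
ingredient is a recursion that repeatedly halves the number of combinations. It
keeps the transmit amplitude bounded and never scales up a noise sample. The form
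$K^{1-o(1)}$ recalls hierarchical cooperation \cite{OLT}, but here no node relays
for another.

\section{$K$-user X-channel and IC with Delayed CSI}
There are $K\ge2$ single-antenna transmitters and $K$ single-antenna receivers.
Receiver $j$ observes
\begin{align}
Y_j(t)=\sum_{i=1}^K H_{ji}(t)X_i(t)+Z_j(t),\nonumber
\end{align}
where all $H_{ji}(t)$ and $Z_j(t)$ are independent $\mathcal{CN}(0,1)$. We write
$\bH(t)$ for the channel matrix and $\bH^{t}=(\bH(1),\ldots,\bH(t))$. In a code
of block length $n$, the input $X_i(t)$ is a function of $\bH^{t-1}$ and of the
messages of transmitter $i$, and $\sum_{t}\E|X_i(t)|^2\le nP$. Receiver $j$
decodes from $(Y_j^n,\bH^n)$. Messages are independent and uniform, and rates are
achievable if the error probability can be made to vanish. Throughout, $\log$ has
base $2$.

In the IC, transmitter $i$ has a message for receiver $i$ only. In the
$X$-channel, it has a message for each receiver. The sum capacities are denoted
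by $\CIC$ and $\CX$. Let $\CBC$ be the sum capacity when, in addition, every
transmitter knows all messages and all past outputs. Then
$\CIC\le\CX\le\CBC$. Adding local or global FB to either network gives a sum
capacity between $\CIC$ and $\CBC$.

We will compare against two outer bounds:
\begin{align}
\CIC&\le K\log(1+P),\label{OB1}\\
\CBC&\le \frac{K\log(1+KP)}{1+\frac12+\ldots+\frac1K}.\label{OB2}
\end{align}
The first follows by giving each receiver all the other messages. The second is
the converse argument of \cite{MAT,VMA}, which is recalled in the Appendix.

Our main result is that (\ref{OB1}) is tight up to a factor $K^{o(1)}$, uniformly
in $P$.

\begin{Theo}\label{T1}
There is an absolute constant $c>0$ such that, for all $K\ge2$ and $P>0$, all
users of the IC with delayed CSI can simultaneously achieve the rate
\begin{align}
c\,2^{-7\sqrt{\log K}}\log(1+P).\label{main}
\end{align}
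In particular, for every fixed $P>0$, each of $\CIC$, $\CX$ and $\CBC$ equals
$K^{1-o(1)}$ as $K\to\infty$.
\end{Theo}

If the SNR grows as a small power of $K$, then (\ref{OB2}) is tight up to a
constant factor.

\begin{Theo}\label{T2}
For every $\epsilon>0$ there are $c_\epsilon,c'_\epsilon>0$ such that, for all
$K\ge2$ and $P\ge K^{\epsilon}$,
\begin{align}
c_\epsilon\frac{K\log P}{\log K}\le\CIC\le\CX\le\CBC
\le c'_\epsilon\frac{K\log P}{\log K}.\nonumber
\end{align}
\end{Theo}

For example, the power $P=K^{\epsilon}$ gives every user a rate bounded away from
zero, however many users there are. Both theorems follow from one coding scheme,
whose performance is as follows.

\begin{Lem}\label{L1}
Let $b,L\ge1$ and $q\ge2^b$ be integers with $2^{bL}\ge K$. All users of the IC
can simultaneously achieve the rate $(\log q)/(6b2^{L})$ with power
\begin{align}
P(q)=512\,b\,2^{2b+L}q^4\log K.\nonumber
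\end{align}
\end{Lem}

\section{Coding Scheme}
We first convert the network into a modulo channel. We then define two operations
on this channel, illustrate them for four users, and prove Lemma~\ref{L1} and the
two theorems. Fix $b,L,q$ as in the lemma and set
\begin{align}
\beta^2=\log K,\quad \sigma^2=\frac{1}{512\,b\,2^Lq^2},\quad
p=8Kb\,2^{b+L}q^2.\nonumber
\end{align}
Let $\mathcal G$ be the finite group of $K\times K$ matrices with entries in
$\{0,\frac1p,\ldots,\frac{p-1}{p}\}$, under addition modulo $1$. For
$B\in\mathcal G$ and an integer vector $\bs$, the vector $B\bs$ is well defined
modulo $1$.

\subsection{A modulo channel}
Suppose that transmitter $i$ holds an integer $s_i\in[0,2^bq)$ and sends
$X_i=\beta s_i/\sigma$. Then $|X_i|^2\le P(q)$. Receiver $j$ computes
$y_j=\sqrt2\,\sigma\,\mathrm{Re}\,Y_j \bmod 1$. Since $\bs$ is an integer vector,
\begin{align}
\by=\Theta\bs+\mathbf z \pmod 1,\qquad
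\Theta=\sqrt2\,\beta\,\mathrm{Re}\,\bH \bmod 1,\nonumber
\end{align}
where $\mathbf z$ has independent $\mathcal N(0,\sigma^2)$ entries.

The entries of $\Theta$ are independent $\mathcal N(0,\beta^2)$ variables reduced
modulo $1$. As $e^{-2\pi^2\beta^2}\le K^{-28}$, each has density
\begin{align}
1+2\sum_{k\ge1}e^{-2\pi^2\beta^2k^2}\cos(2\pi k\theta)
\ge1-\frac{4}{K^{28}}\ge1-\frac1{2K^2}.\nonumber
\end{align}
The joint density $F$ of the $K^2$ entries is therefore at least $1/2$.

Let $U$ be the standard normal distribution function evaluated at
$\sqrt2\,\mathrm{Im}\,H_{11}$. It is uniform on $[0,1]$ and independent of
$\Theta$. Call a channel use \emph{accepted} if $U\le1/(2F(\Theta))$. This event
has probability $1/2$, and conditioned on it $\Theta$ is exactly uniform. Through
delayed CSI, all transmitters learn whether a channel use was accepted. They
repeat $\bs$ until this happens. We call an accepted channel use a \emph{slot}.

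Round the entries of $\Theta$ down to multiples of $1/p$, obtaining
$\Gamma\in\mathcal G$. A slot then gives
\begin{align}
\by=\Gamma\bs+\mathbf z+\bm\eta \pmod 1,\qquad |\eta_j|\le K2^bq/p.\label{slot}
\end{align}
The matrices $\Gamma$ of successive slots are independent and uniform on
$\mathcal G$. Acceptance depends only on the channel gains, so the noise vectors
$\mathbf z$ are i.i.d.\ given all gains. We call $\mathbf z+\bm\eta$ the
\emph{disturbance} of the slot.

\subsection{Pairing and splitting}
A \emph{task} $(\bs;B_1,\ldots,B_m)$ consists of an integer vector $\bs$ and a
list of matrices in $\mathcal G$. Transmitter $i$ knows $s_i$. The matrices are
determined by past channel gains. Receiver $j$ wants to estimate
$(B_l\bs)_j \bmod 1$ for $l=1,\ldots,m$. We call the vectors $B_l\bs$ the
\emph{demands} of the task.

Let $N$ be a large multiple of $K$. An \emph{$m$-batch} is a collection of at
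most $N/m$ tasks with $m$ demands each. Initially each transmitter has $N$
information symbols in $\{0,\ldots,q-1\}$. They form a $1$-batch of tasks
$(\bs;I/q)$, in which receiver $j$ wants $s_j/q$. Note that $I/q\in\mathcal G$,
because $q$ divides $p$.

\textbf{\emph{Pairing round}}: This operation turns an $m$-batch into a
$2m$-batch. Among the tasks with the same list $B=(B_1,\ldots,B_m)$, mark the
tasks alternately as odd and even. Send the vector of each task in $m$ slots, and
let $\Gamma=(\Gamma_1,\ldots,\Gamma_m)$ be the matrices of these slots. The round
uses at most $N$ slots.

After transmission, give each odd task the label $(B,\Gamma-B)$ and each even
task the label $(B,\Gamma)$. By a fixed rule, form as many disjoint pairs as
possible of an odd and an even task with equal labels.

Consider such a pair, with primes marking the even task. It satisfies
$\Gamma_l-\Gamma'_l=B_l$ for all $l$. Put $\bu=\bs+\bs'$, so that transmitter $i$
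can compute $u_i$. Modulo $1$,
\begin{align}
B_l\bs&=(\Gamma_l\bs+\Gamma'_l\bs')-\Gamma'_l\bu,\label{id1}\\
B_l\bs'&=\Gamma_l\bu-(\Gamma_l\bs+\Gamma'_l\bs').\label{id2}
\end{align}
By (\ref{slot}), the receivers already have the term in parentheses, up to two
disturbances, as $\by_l+\by'_l$. We may therefore replace the two tasks by the
single task
\begin{align}
(\bu;\Gamma_1,\ldots,\Gamma_m,\Gamma'_1,\ldots,\Gamma'_m).\nonumber
\end{align}
These new tasks form a $2m$-batch.

Unpaired tasks are set aside, and there are few of them. Condition on the past
and fix a label. The numbers of odd and of even tasks with this label are
independent binomial variables. Both $\Gamma$ and $\Gamma-B$ are uniform, so the
two means differ by at most $1$. The variances sum to at most $N$. The expected
number of unpaired tasks is thus at most
\begin{align}
|\mathcal G|^{2m}(1+\sqrt N).\label{left}
\end{align}

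\textbf{\emph{Splitting}}: Each pairing round may double the size of the
integers. Splitting reduces them again and uses no slots. Suppose that the
entries of $\bu$ lie in $[0,q^2)$. Write $\bu=\bu^{(0)}+q\bu^{(1)}$, with the
entries of both vectors in $[0,q)$. Each transmitter does this for its own entry.
Modulo $1$,
\begin{align}
B_l\bu=B_l\bu^{(0)}+(qB_l)\bu^{(1)},\label{id3}
\end{align}
and $qB_l$ is again an element of $\mathcal G$. We replace the task
$(\bu;B_1,\ldots,B_m)$ by
\begin{align}
(\bu^{(0)};B_1,\ldots,B_m)\quad\text{and}\quad
(\bu^{(1)};qB_1,\ldots,qB_m).\nonumber
\end{align}
An $m$-batch becomes two $m$-batches, one for each digit. From then on they are
processed separately.

\subsection{Coding for the $4$-user IC}
As an illustration, take $K=4$, $b=1$, $L=2$ and $q=2$. Each transmitter sends
$N$ bits in $N$ slots. Two slots are paired if their matrices agree off the
diagonal and differ by $1/2$ on it. This leaves about $N/2$ tasks, each with two
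demands and with entries in $\{0,1,2\}$.

Splitting gives two batches of binary tasks. A further pairing round on each
leaves about $N/4$ tasks per batch. The transmitters broadcast the corresponding
$2N$ integers by time division, so that every receiver knows the remaining
demands exactly. Working backwards through (\ref{id1})--(\ref{id3}), receiver $j$
obtains $s_j/2$ for each of its bits, perturbed by at most six disturbances.

\subsection{Coding for the $K$-user IC}
We now prove Lemma~\ref{L1}. The scheme has $L+1$ phases.

\textbf{\emph{Phase $\ell$, for $1\le\ell\le L$}}: The phase starts with
$2^{\ell-1}$ batches. Each is a $2^{b(\ell-1)}$-batch with entries in $[0,q)$.
Apply $b$ successive pairing rounds to each batch. The entries stay below $2^bq$,
as (\ref{slot}) requires. If $\ell<L$, split every batch, which is possible since
$2^bq\le q^2$.

These phases contain $b(2^L-1)$ rounds and so need at most $b(2^L-1)N$ slots. We
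reserve $2b2^LN$ channel uses for them. By the law of large numbers, this
suffices with probability tending to $1$ as $N\to\infty$. By (\ref{left}) and
Markov's inequality, at most $N/K$ tasks are set aside in total, again with
probability tending to $1$. If either condition fails, the block is abandoned and
the receivers output arbitrary symbols.

\textbf{\emph{Phase $L+1$}}: There remain $2^{L-1}$ batches, each with at most
$N/2^{bL}\le N/K$ tasks. Including those set aside, there are at most $2^LN/K$
tasks. Each transmitter in turn is given $2^LN/K$ channel uses, in which it sends
its entries of these tasks to all receivers. The required rate is
\begin{align}
\log(2^bq)<\log P(q)-1\le\E\log\big(1+P(q)|H_{11}|^2\big).\nonumber
\end{align}
All receivers see the same point-to-point fading law. A code of power $P(q)$ with
vanishing maximal error probability therefore serves them all.

The whole block occupies at most $3b2^LN$ channel uses. Its schedule depends only
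on the channel gains and is known to the receivers.

\textbf{\emph{Decoding}}: Suppose that the block is not abandoned and that phase
$L+1$ is decoded correctly. Receiver $j$ computes the demands of the broadcast
tasks exactly. It estimates its coordinate of every other demand by applying
(\ref{id1})--(\ref{id3}) in reverse order.

To find the error, follow one initial demand forwards through the scheme. In a
pairing round it either ends, if its task is set aside, or collects two
disturbances and passes to one new demand. At a split it passes to one demand in
each of the two new batches. Hence it meets each of the $b(2^L-1)$ rounds at most
once. All demands and disturbances enter (\ref{id1})--(\ref{id3}) with
coefficient $\pm1$. The estimate of $s_j/q$ is therefore in error, modulo $1$, by
a signed sum of fewer than $2b2^L$ disturbances from distinct slots. The slots
and the signs depend only on the channel gains.

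The $\eta$ terms of this sum contribute less than $2b2^L\cdot K2^bq/p=1/(4q)$.
Given the gains, the Gaussian terms have mean zero and total variance at most
$2b2^L\sigma^2=1/(256q^2)$. By Chebyshev's inequality, their sum exceeds $1/(4q)$
in magnitude with probability at most $1/16$.

Receiver $j$ rounds its estimate to the nearest multiple of $1/q$ modulo $1$.
Adding the vanishing probabilities of the events excluded above, each information
symbol is decoded wrongly with probability at most $1/15$, once $N$ is large. Fix
such an $N$.

\textbf{\emph{Outer code}}: Successive blocks form a discrete memoryless IC. Its
inputs $S_j$ and outputs $\hat S_j$ lie in $\{0,\ldots,q-1\}^N$. Let all input
symbols be independent and uniform, and let $h_2$ be the binary entropy function.
Fano's inequality, applied to each symbol, gives
\begin{align}
I(S_j;\hat S_j)\ge N\Big(\tfrac{14}{15}\log q-h_2(\tfrac1{15})\Big)
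\ge\frac N2\log q,\nonumber
\end{align}
since $h_2(1/15)<0.36$ and $q\ge2$. Independent random codebooks, with
interference treated as noise, achieve these rates for all users at once.
Dividing by $3b2^LN$ proves Lemma~\ref{L1}.

\begin{Rem}
Identity (\ref{id3}) is what allows the scheme to work at finite SNR. After
$\log K$ pairing rounds, each integer is a sum of $K$ symbols. If the
transmitters scaled it down to meet the power constraint, the receivers would
have to scale the noise up. In (\ref{id3}), the factor $q$ is instead absorbed
into the matrix $qB_l$. The slot matrices are uniform on $\mathcal G$, so this
demand is no harder to serve than any other. The price is that each split doubles
the number of batches.
\end{Rem}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}
Let $bL\ge\log K$ and $P_0=P(2^b)=2^{6b+L+9}\,b\log K$. We claim that for every
$P>0$ all users can achieve
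\begin{align}
R=\frac{\log(1+P/P_0)}{24\,b\,2^L}.\label{rate}
\end{align}
Put $x=P/P_0$. If $x\le1$, use Lemma~\ref{L1} with $q=2^b$ for a fraction $x$ of
the time, and stay silent otherwise. The rate is $x/(6\cdot2^L)\ge R$. If $x>1$,
take $q=\lfloor2^bx^{1/4}\rfloor\ge2^b$. Then $P(q)\le P$ and
$q\ge\frac43x^{1/4}$. Hence $q^4\ge1+x$, and the rate is again at least $R$.

For Theorem~\ref{T1}, let $\lambda=\sqrt{\log K}$, $b=\lceil\lambda/\sqrt3\rceil$
and $L=\lceil\sqrt3\lambda\rceil$. By concavity, $\log(1+P/P_0)\ge\log(1+P)/P_0$.
So $R$ is smaller than $\log(1+P)$ by a factor of at most
\begin{align}
24\,b\,2^LP_0=O\big(\lambda^4\,2^{4\sqrt3\lambda}\big)=O(2^{7\lambda}).\nonumber
\end{align}
This proves (\ref{main}). For fixed $P$, the bound (\ref{OB2}) is $O(K)$, which
gives the last statement of the theorem.

For Theorem~\ref{T2}, let $L=\lceil12/\epsilon\rceil$ and
$b=\lceil(\log K)/L\rceil$. Then $b\le2\log K$ and $2^{6b}\le64K^{\epsilon/2}$.
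Hence $P_0\le A_\epsilon K^{3\epsilon/4}\le A_\epsilon P^{3/4}$ for some
$A_\epsilon\ge1$ depending only on $\epsilon$. By concavity,
\begin{align}
\log(1+P/P_0)\ge\log(1+P^{1/4}/A_\epsilon)\ge\frac{\log P}{4A_\epsilon}.\nonumber
\end{align}
The lower bound now follows from (\ref{rate}). The upper bound follows from
(\ref{OB2}), since $\log(1+KP)\le(1+2/\epsilon)\log P$ and the denominator is at
least $\ln K$.

\begin{Rem}
The result extends to the whole capacity region of the $X$-channel. The scheme
can serve any matching of transmitters to receivers. By the Birkhoff--von Neumann
theorem, time sharing then achieves every rate matrix whose row and column sums
are at most (\ref{main}). Cut-set bounds limit these sums to $\log(1+KP)$. For
$P\ge1$, the region is thus determined to within a factor $K^{o(1)}$.
\end{Rem}

\begin{Rem}
The lower bounds also hold with unequal path losses, that is, for independent
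$H_{ji}\sim\mathcal{CN}(0,g_{ji})$ with arbitrary $g_{ji}\ge1$. A larger variance
only improves the density bound leading to (\ref{slot}) and the links used in
phase $L+1$. In particular, the interference may be arbitrarily strong.
\end{Rem}

\section{$K$-user IC: Linear Schemes with Delayed CSI}
The scheme above is nonlinear at both ends. The IC schemes of
\cite{MJS,AGK,KC,CSG} are linear, and one may ask whether a better linear scheme
could prove Theorem~\ref{T1}.

As in \cite{LAS}, a linear scheme of length $n$ sends
$X_i(t)=v_i(t)^\dagger\xi_i$, where the vector $v_i(t)$ is a function of
$\bH^{t-1}$. We take the symbol vectors $\xi_i$ to be independent
$\mathcal{CN}(0,I)$, of any finite dimension, and require
$\sum_t\E\|v_i(t)\|^2\le nP$. User $j$ obtains the rate
$R_j=\frac1nI(\xi_j;Y_j^n|\bH^n)$. This is the rate of the best linear receiver
when residual interference is treated as noise.

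\begin{Theo}\label{T3}
Let $D=2\big(K^2(1+P)\big)^{1/3}$. Every linear scheme satisfies
\begin{align}
\sum_{j=1}^K R_j\le4D\log D.\nonumber
\end{align}
\end{Theo}

The proof gives each receiver a noisy copy of its desired signal, at a small
total cost. It then shows that the interference hides most of what remains. We
measure information in nats.

\textbf{\emph{Step $1$}}: We first choose the noise level of the copies. Let
$Q_i(0)=I$. At time $t$, put $a_i(t)=v_i(t)^\dagger Q_i(t-1)v_i(t)$. Let
$\Lambda_t$ be the smallest $\Lambda\ge D/K$ such that
$\sum_i a_i(t)/(\Lambda+a_i(t))\le D$. Define
\begin{align}
Q_i(t)^{-1}&=Q_i(t-1)^{-1}+v_i(t)v_i(t)^\dagger/\Lambda_t,\nonumber\\
k_i(t)&=Q_i(t)v_i(t),\qquad r_i(t)=v_i(t)^\dagger k_i(t).\nonumber
\end{align}
All of these are functions of $\bH^{t-1}$. The Sherman--Morrison formula gives
$r_i=\Lambda_ta_i/(\Lambda_t+a_i)$ and
$Q_i(t-1)-Q_i(t)=(\Lambda_t+a_i)k_ik_i^\dagger/\Lambda_t^2$. Since
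$0\preceq Q_i(t)\preceq I$, it follows that
\begin{align}
&\|k_i(t)\|^2\le r_i(t)\le\min\{\Lambda_t,\|v_i(t)\|^2\},\label{k1}\\
&\sum_t k_i(t)k_i(t)^\dagger/\Lambda_t\preceq I.\label{k2}
\end{align}
Let $\mathcal T=\{t:\Lambda_t>D/K\}$. For $t\in\mathcal T$, minimality of
$\Lambda_t$ gives $\sum_ir_i(t)=D\Lambda_t$. By (\ref{k1}),
\begin{align}
\E\sum_{t\in\mathcal T}\Lambda_t\le nKP/D.\label{busy}
\end{align}

\textbf{\emph{Step $2$}}: Give receiver $j$ the sequence
$G_j(t)=X_j(t)+\sqrt{\Lambda_t}\,Z'_j(t)$, where the $Z'_j(t)$ are new
independent $\mathcal{CN}(0,1)$ variables. Then
\begin{align}
nR_j\le I(\xi_j;G_j^n|\bH^n)+I(\xi_j;Y_j^n|G_j^n,\bH^n).\label{genie}
\end{align}
Given $\bH^n$, all variables are jointly Gaussian. The first term equals
$\E\sum_t\ln(1+a_j(t)/\Lambda_t)$. For $x\ge0$,
\begin{align}
\ln(1+x)\le\frac{x\,(1+\ln(1+x))}{1+x}\le\frac{x\ln D}{1+x}+\frac xD.\nonumber
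\end{align}
Using the definition of $\Lambda_t$ and $a_j(t)\le\|v_j(t)\|^2$, we get
\begin{align}
\sum_jI(\xi_j;G_j^n|\bH^n)\le n\big(D\ln D+K^2P/D^2\big).\label{first}
\end{align}

For the second term, fix $j$. Let $A$ be the matrix that maps
$(\xi_i)_{i\ne j}$ to the interference at receiver $j$, so that
\begin{align}
(A\delta)_\tau=\sum_{i\ne j}H_{ji}(\tau)v_i(\tau)^\dagger\delta_i.\nonumber
\end{align}
Let $\pi_t\in[0,1]$ be the $t$th diagonal entry of $(I+AA^\dagger)^{-1}$. The
covariance of $X_j^n$ given $(G_j^n,\bH^n)$ is at most
$\mathrm{diag}(\Lambda_1,\ldots,\Lambda_n)$. As $\ln\det(I+M)\le\mathrm{tr}\,M$
for $M\succeq0$, the second term of (\ref{genie}) is at most
$\E\sum_t\Lambda_t|H_{jj}(t)|^2\pi_t$.

The times outside $\mathcal T$ contribute at most $nD/K$. For $t\in\mathcal T$,
we use
\begin{align}
|H_{jj}(t)|^2\pi_t\le\pi_t\ln D+(|H_{jj}(t)|^2-\ln D)^+.\nonumber
\end{align}
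The last term has mean $1/D$ and is independent of $\bH^{t-1}$. By (\ref{busy}),
the second term of (\ref{genie}) is at most
\begin{align}
\frac{nD}{K}+\frac{nKP}{D^2}
+(\ln D)\,\E\sum_{t\in\mathcal T}\Lambda_t\pi_t.\label{second}
\end{align}

\textbf{\emph{Step $3$}}: It remains to bound $\pi_t$. With $e_t$ the $t$th unit
vector,
\begin{align}
\pi_t=\min_\delta\big\{\|\delta\|^2+\|e_t-A\delta\|^2\big\}.\label{ridge}
\end{align}
For $t\in\mathcal T$, put
$\rho=\sum_{i\ne j}r_i(t)\ge(D-1)\Lambda_t\ge D\Lambda_t/2$. Let
$\mu=\E|H_{11}|=\sqrt\pi/2$, and choose
\begin{align}
\delta_i=\frac{\overline{H_{ji}(t)}}{|H_{ji}(t)|}\cdot\frac{k_i(t)}{\mu\rho},
\qquad i\ne j.\nonumber
\end{align}
By (\ref{k1}), $\Lambda_t\|\delta\|^2\le\Lambda_t/(\mu^2\rho)\le3/D$.

Given $\bH^{t-1}$, the entry
$(A\delta)_t=\sum_{i\ne j}|H_{ji}(t)|r_i(t)/(\mu\rho)$ has mean $1$. Its
variance is at most $(1-\mu^2)\Lambda_t/(\mu^2\rho)\le1/D$. By (\ref{busy}),
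these entries contribute at most $nKP/D^2$ to
$\E\sum_{t\in\mathcal T}\Lambda_t\pi_t$.

For $\tau\ne t$, expand $|(A\delta)_\tau|^2$ and condition on all gains before
time $\max(t,\tau)$. Because the CSI is delayed, this fixes $v_i(\tau)$,
$k_i(t)$, $\rho$ and $\Lambda_t$. The gains at time $\max(t,\tau)$ have
independent uniform phases, so the cross terms between different transmitters
have mean zero. Also $\Lambda_t/(\mu\rho)^2\le6/(D^2\Lambda_t)$. The entries
$\tau\ne t$ thus contribute at most
\begin{align}
\frac6{D^2}\,\E\sum_{i\ne j}\sum_{\tau}|H_{ji}(\tau)|^2
\sum_t\frac{|v_i(\tau)^\dagger k_i(t)|^2}{\Lambda_t}\le\frac{6nKP}{D^2}.\nonumber
\end{align}
Here we used (\ref{k2}) and the independence of $H_{ji}(\tau)$ and $v_i(\tau)$.
Adding the three contributions to (\ref{ridge}) gives
\begin{align}
\E\sum_{t\in\mathcal T}\Lambda_t\pi_t\le n\big(3/D+7KP/D^2\big).\label{third}
\end{align}

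Finally, combine (\ref{genie})--(\ref{second}) with (\ref{third}) and sum over
$j$:
\begin{align}
\sum_jR_j\le\Big(D+\frac{3K}{D}+\frac{7K^2P}{D^2}\Big)\ln D
+D+\frac{2K^2P}{D^2}.\nonumber
\end{align}
Our choice of $D$ gives $K^2P/D^2\le D/8$, $K/D\le D/4$ and $\ln D\ge1$. The
right side is therefore at most $4D\ln D$, which proves Theorem~\ref{T3}.

\section{Conclusions}
With delayed CSI alone, the sum capacity of the $K$-user IC and $X$-channel is
$K^{1-o(1)}$ at every fixed SNR. Instantaneous CSI, output feedback and
transmitter cooperation cannot improve this exponent. Linear schemes with
Gaussian inputs reach an exponent of at most $2/3$ on the IC.

The result is asymptotic. Its constants are large, all nodes need global CSI, and
our analysis uses a block length exponential in a power of $K$. At fixed SNR, a
factor $2^{O(\sqrt{\log K})}$ remains between the bounds. We do not know whether
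a constant rate per user is achievable there.

\section*{Appendix: Proof of (\ref{OB2})}
Let $W_k$ collect the messages for receiver $k$, with total rate $R_k$. Write
$[k]=\{1,\ldots,k\}$ and
\begin{align}
f_k=\tfrac1k\,h(Y^n_{[k]}|W_{[k]},\bH^n),\quad
V_t=(W_{[k]},Y_{[k]}^{t-1},\bH^{t}).\nonumber
\end{align}
The rows of $\bH(t)$ and the noises at time $t$ are i.i.d. They are independent
of the messages, the past and the current inputs. Hence $h(Y_S(t)|V_t)$ depends
only on $|S|$, and Han's inequality gives
\begin{align}
h(Y^n_{[k+1]}|W_{[k]},\bH^n)&\le\sum_th(Y_{[k+1]}(t)|V_t)\nonumber\\
&\le\frac{k+1}{k}\sum_th(Y_{[k]}(t)|V_t)\nonumber\\
&=(k+1)f_k.\nonumber
\end{align}
By Fano's inequality,
$nR_{k+1}\le I(W_{k+1};Y^n_{[k+1]}|W_{[k]},\bH^n)+o(n)$. Therefore
\begin{align}
\frac{nR_{k+1}}{k+1}\le f_k-f_{k+1}+o(n),\qquad 1\le k<K.\nonumber
\end{align}
The average power of $Y_1$ is at most $1+KP$, so
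$nR_1\le n\log(\pi e(1+KP))-f_1+o(n)$. Also $f_K\ge n\log(\pi e)$. Summing gives
$\sum_kR_k/k\le\log(1+KP)$. Averaging over all orderings of the receivers proves
(\ref{OB2}).

\end{document}
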